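# Exact duality between collective modes and intercomponent entanglement in vortex lattices of binary Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

Binary Bose-Einstein condensates in parallel and antiparallel synthetic magnetic fields have the same mean-field vortex lattices but different quantum fluctuations. The known analytical relations between the two systems hold only at long wavelengths. Within the lowest-Landau-level Bogoliubov theory, we derive relations that hold over the whole Brillouin zone. For overlapping triangular, rhombic, square, and rectangular lattices, the intercomponent entanglement spectrum of either system is fixed by the two excitation energies of the other through $\tanh(\xi_{\mathbf k}/4)=\sqrt{E_2(\mathbf k)/E_1(\mathbf k)}$. This duality explains the divergence of the entanglement spectrum along the zone edges, which had been seen numerically. Using a theta-function identity, we prove for these lattices that a repulsion entangles every mode at least as strongly in parallel fields as in antiparallel fields, and that an attraction does the opposite. The von Neumann entropy, all Rényi entropies, the depletion, and the zero-point energy are ordered accordingly. For the remaining phase, interlaced triangular lattices, we prove the ordering of the second Rényi entropy and of the zero-point energy.

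## 1. Introduction

A synthetic magnetic field, generated by rotation or by laser dressing, threads a Bose-Einstein condensate (BEC) with a lattice of vortices [1–3]. In a strong field the atoms occupy the lowest Landau level (LLL). If there are many atoms per vortex, the Gross-Pitaevskii (GP) theory determines the lattice, and the Bogoliubov theory describes its fluctuations [4–6].

The two components of a binary BEC can be placed in parallel (P) fields [7] or antiparallel (AP) fields [8]. Complex conjugation of one component maps the two GP energy functionals onto each other [9]. The two systems therefore share the five vortex-lattice phases found by Mueller and Ho [10], whose classification for repulsive interactions was recently proved by Luo and Wei [11]. The conjugation does not preserve commutation relations, so the collective modes differ [12, 13]. So do the ground states in the quantum Hall regime [9, 14].

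The most complete comparison of the two vortex lattices is due to Yoshino, Furukawa, and Ueda [15]. Their effective field theory shows that the low-energy spectra are related by a rescaling with renormalized coupling constants, and that the entanglement spectrum (ES) between the components behaves as $\sqrt k$. From the small-$k$ spectrum they inferred that a repulsion produces more entanglement in P fields, and an attraction more in AP fields. Since the entanglement entropy (EE) receives contributions from the whole Brillouin zone, they had to confirm this ordering numerically. Their calculations also showed that the ES of square and rectangular lattices in AP fields diverges along the zone edges, a feature they left unexplained.

In this paper, we treat the same Bogoliubov theory analytically at all wave vectors. Four of the five phases have an inversion center common to both components, and we call them centrosymmetric. For these we obtain the duality

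$$
\tanh\frac{\xi^{\rm P}_{\mathbf k}}{4}=\sqrt{\frac{E_2^{\rm AP}(\mathbf k)}{E_1^{\rm AP}(\mathbf k)}},\qquad
\tanh\frac{\xi^{\rm AP}_{\mathbf k}}{4}=\sqrt{\frac{E_2^{\rm P}(\mathbf k)}{E_1^{\rm P}(\mathbf k)}},\tag{1}
$$

where $\xi_{\mathbf k}$ is the single-particle ES and $E_1\ge E_2$ are the excitation energies. We also extend the rescaling relations of Ref. [15] to the whole zone. We then prove the entanglement ordering mode by mode. The proof needs no knowledge of the lattice shape, and uses only that the relative displacement of the two lattices minimizes the mean-field energy. For the fifth phase, we prove a one-sided version of Eq. (1) and the ordering of the second Rényi entropy.

Two ingredients have precedents. For two identical oscillators coupled through their positions, the entanglement is a known function of the ratio of their own normal frequencies [16–18]. That situation is the self-dual special case of Eq. (1), and related results exist for coupled Tomonaga-Luttinger liquids and field-free binary BECs [19–21]. In addition, Simon [22] showed that time reversal of one of two modes flips the sign of the determinant of the off-diagonal block of their covariance matrix. We apply this idea, together with the local normal form used there, to the Hamiltonian matrix.

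Section 2 expresses both Bogoliubov Hamiltonians through a single matrix. Section 3 treats the centrosymmetric lattices, and Sec. 4 the interlaced triangular lattices. Section 5 gives a summary and the open problems. Three appendices contain the longer calculations.

## 2. Bogoliubov theory

### 2.1 Systems

We consider two components $\alpha=\uparrow,\downarrow$ in the LLL on a plane region of area $A$ with periodic boundary conditions. Each has density $n$, and the contact couplings satisfy $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=g>|g_{\uparrow\downarrow}|>0$. We set the magnetic length to one and write $\mathbf k\wedge\mathbf k'=k_xk'_y-k_yk'_x$.

Each component forms a lattice with one vortex per cell of area $2\pi$. The reciprocal lattice $\Lambda$ is the vortex lattice rotated by $90^\circ$. Let $\mathbf d$ be the relative displacement of the two lattices, rotated in the same way. All matrix elements will be values of

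$$
T(\mathbf k,\mathbf u)=\sum_{\mathbf G\in\Lambda}e^{-|\mathbf k+\mathbf G|^2/2+i\mathbf G\wedge\mathbf u},\qquad 
\zeta(\mathbf u):=T(\mathbf 0,\mathbf u)=T(\mathbf u,\mathbf 0).\tag{2}
$$

The last equality follows from Poisson summation, and $\zeta$ is even and positive. The mean-field energy is

$$
E_{\rm MF}=n^2A\,[\,g\zeta(\mathbf 0)+g_{\uparrow\downarrow}\zeta(\mathbf d)\,].\tag{3}
$$

The renormalized constants of Ref. [15] are thus $\bar g=g\zeta(\mathbf 0)$ and $\bar g_{\uparrow\downarrow}=g_{\uparrow\downarrow}\zeta(\mathbf d)$. Minimizing Eq. (3) over the lattice shape and $\mathbf d$ gives the following phases [10, 11].

| Phase | $g_{\uparrow\downarrow}/g$ | $\mathbf d$ |
|---|---|---|
| (a) overlapping triangular | $-1$ to $0$ | $\mathbf 0$ |
| (b) interlaced triangular | $0$ to $0.172$ | center of a triangle |
| (c) rhombic | $0.172$ to $0.373$ | center of a cell |
| (d) square | $0.373$ to $0.926$ | center of a cell |
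| (e) rectangular | $0.926$ to $1$ | center of a cell |

The centrosymmetric phases are (a) and (c)–(e), where $2\mathbf d\in\Lambda$. Because $\mathbf d$ minimizes Eq. (3), we have

$$
\zeta(\mathbf d+\mathbf k)\ge\zeta(\mathbf d)\quad\text{for all }\mathbf k\qquad(g_{\uparrow\downarrow}>0).\tag{4}
$$

### 2.2 LLL magnetic Bloch states and Hamiltonian

We begin with P fields. The LLL projection of $e^{i\mathbf q\cdot\mathbf r}$ is $e^{-q^2/4}t(\mathbf q)$, where the magnetic translations obey $t(\mathbf q)t(\mathbf q')=e^{i\mathbf q\wedge\mathbf q'/2}t(\mathbf q+\mathbf q')$. The condensate orbitals satisfy $t(\mathbf G)\varphi_\alpha=\eta_{\mathbf G}e^{i\mathbf G\wedge\mathbf d_\alpha}\varphi_\alpha$, with $\eta_{\mathbf G}=\pm1$ and $\mathbf d_\uparrow-\mathbf d_\downarrow=\mathbf d$.

Let $b_{\mathbf k\alpha}$ annihilate an atom in the Bloch state $t(\mathbf k)\varphi_\alpha$. To the order needed, and at fixed atom numbers, the Fourier components of the densities are

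$$
\begin{aligned}
\rho_\alpha(\mathbf k+\mathbf G)&=\sqrt{nA}\,\eta_{\mathbf G}e^{-|\mathbf k+\mathbf G|^2/4-i\mathbf G\wedge\mathbf d_\alpha}\left(e^{-i\mathbf G\wedge\mathbf k/2}b_{\mathbf k\alpha}+e^{i\mathbf G\wedge\mathbf k/2}b^\dagger_{-\mathbf k\alpha}\right),\\
\rho_\alpha(\mathbf G)&=\eta_{\mathbf G}e^{-G^2/4-i\mathbf G\wedge\mathbf d_\alpha}\Big[nA+\sum_{\mathbf k\ne\mathbf 0}\left(e^{-i\mathbf G\wedge\mathbf k}-1\right)b^\dagger_{\mathbf k\alpha}b_{\mathbf k\alpha}\Big].
\end{aligned}\tag{5}
$$

We insert these into the normal-ordered interaction $(2A)^{-1}\sum_{\mathbf q,\alpha,\beta}g_{\alpha\beta}\rho_\alpha(\mathbf q)^\dagger\rho_\beta(\mathbf q)$. With $\Phi_{\mathbf k}=(b_{\mathbf k\uparrow},b^\dagger_{-\mathbf k\uparrow},b_{\mathbf k\downarrow},b^\dagger_{-\mathbf k\downarrow})^t$, the quadratic Hamiltonian is

$$
H=E_{\rm MF}+\frac12\sum_{\mathbf k\ne\mathbf 0}\Big[\Phi_{\mathbf k}^\dagger\mathcal M\Phi_{\mathbf k}-\frac12{\rm tr}\,\mathcal M\Big],\qquad
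\mathcal M=\begin{pmatrix}\mathcal A_\uparrow&\mathcal B\\ \mathcal B^\dagger&\mathcal A_\downarrow\end{pmatrix},\tag{6}
$$

where

$$
\mathcal A_\uparrow=\begin{pmatrix}\varepsilon_+&gn\lambda\\ gn\lambda^*&\varepsilon_-\end{pmatrix},\quad
\mathcal A_\downarrow=\begin{pmatrix}\varepsilon_-&gn\lambda\\ gn\lambda^*&\varepsilon_+\end{pmatrix},\quad
\mathcal B=g_{\uparrow\downarrow}n\begin{pmatrix}h&\mu_+\\ \mu_-&h\end{pmatrix},\tag{7}
$$

$$
\begin{gathered}
\varepsilon_\pm=gn[2\zeta(\mathbf k)-\zeta(\mathbf 0)]+g_{\uparrow\downarrow}n[\zeta(\mathbf d\pm\mathbf k)-\zeta(\mathbf d)],\\
\lambda=T(\mathbf k,\mathbf k),\qquad h=T(\mathbf k,\mathbf d),\qquad \mu_\pm=T(\mathbf k,\mathbf d\pm\mathbf k).
\end{gathered}\tag{8}
$$

At $g_{\uparrow\downarrow}=0$, this reduces to the scalar theory of Refs. [4–6].

For AP fields, we use the complex-conjugate spin-$\downarrow$ orbitals. The classical energy is then the same function of the conjugated spin-$\downarrow$ amplitudes. Hence Eq. (6) holds with the *same* matrix $\mathcal M$ and with $\Phi_{\mathbf k}=(b_{\mathbf k\uparrow},b^\dagger_{-\mathbf k\uparrow},b^\dagger_{-\mathbf k\downarrow},b_{\mathbf k\downarrow})^t$. The two systems differ only in the commutators $[\Phi_i,\Phi_j^\dagger]=\Sigma_{ij}$:

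$$
\Sigma^{\rm P}={\rm diag}(1,-1,1,-1),\qquad \Sigma^{\rm AP}={\rm diag}(1,-1,-1,1).\tag{9}
$$

Throughout, we assume that $\mathcal M(\mathbf k)$ is positive definite for $\mathbf k\ne\mathbf 0$. This is the stability condition under which the Bogoliubov ground state exists. It is the same for both systems, and it agrees with the spectra computed in Refs. [13, 15].

### 2.3 Excitation spectrum and ground state

The matrix $D=\Sigma\mathcal M$ has eigenvalues $E_j(\mathbf k)$ and $-E_j(-\mathbf k)$, with $E_1\ge E_2>0$. The ground-state energy is

$$
E_{\rm GS}=E_{\rm MF}+\frac12\sum_{\mathbf k\neq\mathbf 0}\Big[E_1(\mathbf k)+E_2(\mathbf k)-\frac12{\rm tr}\,\mathcal M(\mathbf k)\Big].\tag{10}
$$

If $W$ is the paraunitary matrix that diagonalizes $H$, the correlation matrix $\Gamma_{ij}=\langle\Phi_i\Phi_j^\dagger+\Phi_j^\dagger\Phi_i\rangle$ equals $WW^\dagger$. Equivalently,

$$
\Gamma=J\Sigma,\qquad J={\rm sgn}\,D.\tag{11}
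$$

The reduced state of the spin-$\uparrow$ component is Gaussian, with entanglement Hamiltonian $\sum_{\mathbf k\neq\mathbf 0}\xi_{\mathbf k}\hat n_{\mathbf k}$ up to a constant, where $\hat n_{\mathbf k}$ are boson number operators [15, 23]. The upper-left $2\times2$ block of $J$ has eigenvalues $w_{\mathbf k}$ and $-w_{-\mathbf k}$, where

$$
w_{\mathbf k}=\coth(\xi_{\mathbf k}/2).\tag{12}
$$

The von Neumann EE and all Rényi entropies are sums over $\mathbf k$ of strictly decreasing functions of $\xi_{\mathbf k}$. In particular, the second Rényi entropy is $\sum_{\mathbf k}\ln w_{\mathbf k}$.

Two coefficients of the characteristic polynomial of $D$ will be used. The first is $\Delta:=\det D=\det\mathcal M$, which is common to both systems. The second is $p$, defined as minus the sum of the principal $2\times2$ minors of $D$. Passing from P to AP reverses the sign of the four minors that involve both components. With $\omega^2:=\det\mathcal A_\uparrow=\det\mathcal A_\downarrow$, we find

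$$
p^{\rm P}=2\omega^2-(g_{\uparrow\downarrow}n)^2I,\qquad p^{\rm AP}=2\omega^2+(g_{\uparrow\downarrow}n)^2I,\tag{13}
$$

$$
I(\mathbf k):=|\mu_+|^2+|\mu_-|^2-2|h|^2-[\zeta(\mathbf d+\mathbf k)-\zeta(\mathbf d-\mathbf k)]^2.\tag{14}
$$

Every ordering derived below is decided by the sign of $I(\mathbf k)$.

## 3. Centrosymmetric lattices

### 3.1 Excitation spectrum

For $2\mathbf d\in\Lambda$, we have $e^{i\mathbf G\wedge\mathbf d}=\pm1$. Then $h$ is real, $\mu_+=\mu_-^*=:\mu$, $\varepsilon_+=\varepsilon_-=:\varepsilon$, and $\mathcal A_\uparrow=\mathcal A_\downarrow=:\mathcal A$. Equation (14) becomes $I=2(|\mu|^2-h^2)$.

We write the two entries of $\Phi_{\mathbf k}$ belonging to spin $\alpha$ as $(X_\alpha\pm iP_\alpha)/\sqrt2$. In these variables, $\mathcal A$ and $\mathcal B$ are real and symmetric. The commutator $[X_\alpha,P_\alpha^\dagger]$ equals $i$, except for spin $\downarrow$ in AP fields, where it equals $-i$.

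Since $\mathcal A>0$, a real $2\times2$ matrix of unit determinant brings $\mathcal A$ to $\omega\mathbb 1$ and $\mathcal B$ to $\omega\,{\rm diag}(r_1,r_2)$ by congruence. Here $r_1$ and $r_2$ are the eigenvalues of $\mathcal A^{-1}\mathcal B$. We apply this transformation to each component separately, which preserves both the commutators and the entanglement.

Stability means $|r_j|<1$. By relabeling, and by reversing the sign of the spin-$\downarrow$ variables if necessary, we arrange that $r_2\le-|r_1|$. With $X_\pm=(X_\uparrow\pm X_\downarrow)/\sqrt2$ and $P_\pm=(P_\uparrow\pm P_\downarrow)/\sqrt2$, the operator part of $H$ is

$$
\frac12\sum_{\mathbf k\ne\mathbf 0}\sum_\pm\omega\left[(1\pm r_1)X_\pm^\dagger X_\pm+(1\pm r_2)P_\pm^\dagger P_\pm\right].\tag{15}
$$

In P fields, $X_\pm$ is conjugate to $P_\pm$. In AP fields, it is conjugate to $P_\mp$. The frequencies can now be read off:

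$$
\begin{aligned}
E_1^{\rm P}&=\omega\sqrt{(1-r_1)(1-r_2)},&E_2^{\rm P}&=\omega\sqrt{(1+r_1)(1+r_2)},\\
E_1^{\rm AP}&=\omega\sqrt{(1+r_1)(1-r_2)},&E_2^{\rm AP}&=\omega\sqrt{(1-r_1)(1+r_2)}.
\end{aligned}\tag{16}
$$

In both systems, $E_1E_2=\sqrt\Delta$ and $E_1^2+E_2^2=p$. Defining $\bar g_\pm(\mathbf k):=\bar g\,[1\pm r_1(\mathbf k)]$, we obtain at every wave vector

$$
\frac{E_1^{\rm P}}{\sqrt{\bar g_-(\mathbf k)}}=\frac{E_1^{\rm AP}}{\sqrt{\bar g_+(\mathbf k)}},\qquad
\frac{E_2^{\rm P}}{\sqrt{\bar g_+(\mathbf k)}}=\frac{E_2^{\rm AP}}{\sqrt{\bar g_-(\mathbf k)}}.\tag{17}
$$

To connect with Ref. [15], we expand Eq. (8) at small $k$ in the original $(X,P)$ variables. With $\delta\zeta=\zeta(\mathbf d+\mathbf k)-\zeta(\mathbf d)$, the diagonal entries are

$$
\begin{aligned}
\mathcal A_{XX}&=2\bar gn+O(k^2),&\mathcal A_{PP}&=g_{\uparrow\downarrow}n\,\delta\zeta+O(k^4),\\
\mathcal B_{XX}&=2\bar g_{\uparrow\downarrow}n+O(k^2),&\mathcal B_{PP}&=-g_{\uparrow\downarrow}n\,\delta\zeta+O(k^4),
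\end{aligned}
$$

and the off-diagonal entries are $O(k^2)$. If $\mathbf d$ is a nondegenerate extremum of $\zeta$, it follows that $r_1\to\bar g_{\uparrow\downarrow}/\bar g$ and $r_2\to-1$. Thus $\bar g_\pm(\mathbf k)\to\bar g\pm\bar g_{\uparrow\downarrow}$, and the rescaling relations of Ref. [15] are the $k\to0$ limit of Eq. (17).

### 3.2 Intercomponent entanglement

An oscillator with energy $(uX^\dagger X+vP^\dagger P)/2$ has $\langle X^\dagger X\rangle=1/(2\kappa)$ and $\langle P^\dagger P\rangle=\kappa/2$ in its ground state, where $\kappa=\sqrt{u/v}$. Its symmetrized $XP$ correlator vanishes. Let $\kappa_\pm$ refer to the oscillator containing $X_\pm$ in Eq. (15). In both systems,

$$
w^2=4\langle X_\uparrow^\dagger X_\uparrow\rangle\langle P_\uparrow^\dagger P_\uparrow\rangle=\frac14\Big(\frac1{\kappa_+}+\frac1{\kappa_-}\Big)(\kappa_++\kappa_-),
$$

so that $2w=\sqrt{\kappa_+/\kappa_-}+\sqrt{\kappa_-/\kappa_+}$.

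For P fields, $\kappa_\pm^2=(1\pm r_1)/(1\pm r_2)$, and Eq. (16) gives $\kappa_+/\kappa_-=E_1^{\rm AP}/E_2^{\rm AP}$. For AP fields, $\kappa_\pm^2=(1\pm r_1)/(1\mp r_2)$, which gives $\kappa_+/\kappa_-=E_2^{\rm P}/E_1^{\rm P}$. Therefore,

$$
w^{\rm P}=\frac{E_1^{\rm AP}+E_2^{\rm AP}}{2\sqrt{E_1^{\rm AP}E_2^{\rm AP}}},\qquad
w^{\rm AP}=\frac{E_1^{\rm P}+E_2^{\rm P}}{2\sqrt{E_1^{\rm P}E_2^{\rm P}}}.\tag{18}
$$

Since $2\coth(\xi/2)=\tanh(\xi/4)+\coth(\xi/4)$, this is the duality (1). In terms of the lattice sums (8), it reads

$$
\coth^2\frac{\xi^{\rm P/AP}_{\mathbf k}}2=\frac12+\frac{\varepsilon^2-(gn)^2|\lambda|^2\pm(g_{\uparrow\downarrow}n)^2(|\mu|^2-h^2)}{2\sqrt{\det(\mathcal A+\mathcal B)\det(\mathcal A-\mathcal B)}},\tag{19}
$$

with the upper sign for P fields.

At small $k$, Eq. (1) gives $\xi\simeq4\sqrt{E_2/E_1}$. Inserting the linear and quadratic dispersions of Ref. [15] reproduces the square-root ES found there, including its anisotropic coefficient.

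At general $\mathbf k$, Eq. (1) shows that *the ES of one system diverges exactly where the two excitation bands of the other system touch*. The zone-edge divergence of $\xi^{\rm AP}$ in Ref. [15] is therefore the dual of the line nodes found for P fields in Ref. [13].

We can also verify this directly. For a square or rectangular lattice, let $\mathbf G=(mb,m'b')$ with $bb'=2\pi$, and take $\mathbf k=(b/2,k_y)$ on an edge. The substitution $m\to-1-m$ in Eq. (2) shows that $h=0$, that $e^{ibk_y/2}\lambda$ is real, and that $e^{ibk_y/2}\mu$ is imaginary. Hence

$$
{\rm tr}(\mathcal A^{-1}\mathcal B)\propto\varepsilon h-gn\,{\rm Re}(\lambda\mu^*)=0.
$$

Thus $r_1=-r_2$, $E_1^{\rm P}=E_2^{\rm P}$, and $\xi^{\rm AP}=\infty$ along the entire edge. The other edge is treated in the same way.

### 3.3 Comparison of parallel and antiparallel fields

Since $r_1r_2=-(g_{\uparrow\downarrow}n)^2I/(2\omega^2)$ and $r_2\le-|r_1|$, the quantities $r_1$ and $I$ have the same sign. We now show that this sign never opposes that of $g_{\uparrow\downarrow}$.

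For an attraction, $\mathbf d=\mathbf 0$. Then $h$ is a sum of positive terms, and $\mu$ is the same sum with phases $e^{i\mathbf G\wedge\mathbf k}$. These phases are not all equal unless $\mathbf k\in\Lambda$. Hence $|\mu|<h$ and $I<0$ for every $\mathbf k\ne\mathbf 0$ in the zone.

For a repulsion, $\mathbf d$ is a nonzero half period. In Appendix A, we prove that for any lattice and any such $\mathbf d$,

$$
\zeta(\mathbf d)\,|\mu(\mathbf k)|\ \ge\ \zeta(\mathbf d+\mathbf k)\,|h(\mathbf k)|.\tag{20}
$$

Together with Eq. (4), this gives $I\ge0$. Equality requires either $\mu=0$, which occurs only at the two other nonzero half periods, or $\zeta(\mathbf d+\mathbf k)=\zeta(\mathbf d)$. As $\zeta$ is analytic and not constant, $I>0$ almost everywhere.

Equations (13), (16), and (19) now give, for $g_{\uparrow\downarrow}>0$ and every $\mathbf k\neq\mathbf 0$,

$$
\begin{gathered}
E_2^{\rm AP}\le E_2^{\rm P}\le E_1^{\rm P}\le E_1^{\rm AP},\qquad \xi^{\rm P}_{\mathbf k}\le\xi^{\rm AP}_{\mathbf k},\\
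E_1^{\rm P}+E_2^{\rm P}\le E_1^{\rm AP}+E_2^{\rm AP}.
\end{gathered}\tag{21}
$$

For $g_{\uparrow\downarrow}<0$, the same relations hold with P and AP exchanged.

Consequently, for a repulsion, the von Neumann EE and every Rényi entropy per vortex are strictly larger in P fields. By Eq. (10), the ground-state energy is strictly lower in P fields. For an attraction, both statements hold for AP fields.

### 3.4 Intracomponent correlation functions

The eigenvalues of $D$ are $\pm E_1$ and $\pm E_2$, so $J=(D+\sqrt\Delta\,D^{-1})/(E_1+E_2)$. By Eq. (11), the spin-$\uparrow$ block of the correlation matrix is

$$
\Gamma_\uparrow=\frac{\sigma_z\mathcal A_\uparrow\sigma_z+\sqrt\Delta\,(\mathcal M^{-1})_{\uparrow\uparrow}}{E_1+E_2}.\tag{22}
$$

The numerator does not depend on the field configuration. The two correlation matrices are therefore proportional:

$$
\Gamma^{\rm P}_\uparrow=\left[\frac{p^{\rm AP}+2\sqrt\Delta}{p^{\rm P}+2\sqrt\Delta}\right]^{1/2}\Gamma^{\rm AP}_\uparrow.\tag{23}
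$$

The first diagonal entry of $\Gamma_\uparrow$ is $2\langle b^\dagger_{\mathbf k\uparrow}b_{\mathbf k\uparrow}\rangle+1$. Thus the depletion of each mode is ordered in the same way as its entanglement.

This argument also covers unequal densities $n_\uparrow\ne n_\downarrow$ and unequal couplings $g_{\uparrow\uparrow}\ne g_{\downarrow\downarrow}$. The blocks $\mathcal A_\uparrow$ and $\mathcal A_\downarrow$ then differ. However, $\mathcal M$ remains real in the $(X,P)$ variables while $\Sigma$ is imaginary, so the spectrum of $D$ remains symmetric about zero. Equations (22) and (23) hold with

$$
p^{\rm P/AP}=\det\mathcal A_\uparrow+\det\mathcal A_\downarrow\mp g_{\uparrow\downarrow}^2n_\uparrow n_\downarrow I,
$$

where $I$ is unchanged. The mean-field energy still depends on $\mathbf d$ only through $g_{\uparrow\downarrow}\zeta(\mathbf d)$. Since $w=\sqrt{\det\Gamma_\uparrow}$, the orderings of the ES, the depletion, and the zero-point energy persist for any stable centrosymmetric lattice whose displacement minimizes the mean-field energy.

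## 4. Interlaced triangular lattices

In phase (b), inversion exchanges the two components, and the reduction to Eq. (15) is not available. We use instead the antiunitary map

$$
R:(v_\uparrow,v_\downarrow)\mapsto(\sigma_xv_\downarrow^*,\sigma_xv_\uparrow^*),\qquad R^2=1.
$$

By Eqs. (7) and (9), $R$ commutes with $\mathcal M$ and $\Sigma^{\rm AP}$ and anticommutes with $\Sigma^{\rm P}$. The P spectrum is therefore even in $\mathbf k$, whereas the AP spectrum need not be.

In this section and Appendix B, we write $e_j=E_j^{\rm P}(\mathbf k)$, and we denote $E_1^{\rm AP}(\mathbf k)$, $E_2^{\rm AP}(\mathbf k)$, $E_1^{\rm AP}(-\mathbf k)$, $E_2^{\rm AP}(-\mathbf k)$ by $E_1,E_2,E_3,E_4$. The equality of the determinants gives

$$
(e_1e_2)^2=E_1E_2E_3E_4=\Delta.\tag{24}
$$

In Appendix C, we prove that $I(\mathbf k)>0$ for every $\mathbf k\ne\mathbf 0$ in the zone. Hence $p^{\rm AP}>p^{\rm P}=e_1^2+e_2^2$. On the other hand,

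$$
p^{\rm AP}=(E_1+E_2)(E_3+E_4)-E_1E_2-E_3E_4\le\tfrac14(E_1+E_2+E_3+E_4)^2-2\sqrt\Delta.
$$

Combining the two inequalities yields

$$
E_1+E_2+E_3+E_4>2(e_1+e_2).\tag{25}
$$

The zero-point energy is thus lower in P fields for each pair $\pm\mathbf k$.

In Appendix B, we compute the ES of both systems and derive

$$
\tanh\frac{\xi^{\rm AP}_{\mathbf k}}4\ge\sqrt{\frac{e_2}{e_1}},\qquad
w^{\rm P}_{\mathbf k}w^{\rm P}_{-\mathbf k}>w^{\rm AP}_{\mathbf k}w^{\rm AP}_{-\mathbf k}.\tag{26}
$$

The first relation replaces the duality (1). The second states that each pair $\pm\mathbf k$ contributes more to the second Rényi entropy in P fields.

## 5. Summary and outlook

We have compared binary vortex lattices in parallel and antiparallel fields over the whole Brillouin zone. In the four centrosymmetric phases, the excitation spectrum of one system determines the ES of the other [Eq. (1)]. The long-wavelength relations of Ref. [15] follow as limits, and divergences of the ES correspond to band touchings of the dual system. Spectroscopy of one system therefore gives the entanglement of the other without a reconstruction of its state.

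We have also proved that, in all five phases, the second Rényi entropy is larger and the zero-point energy lower in parallel fields for a repulsion, and in antiparallel fields for an attraction. In the centrosymmetric phases, the ordering holds mode by mode and extends to the von Neumann EE, all Rényi entropies, and the depletion.

These results are exact within the LLL Bogoliubov theory, given the stability of the lattice, which we have assumed rather than proved. For interlaced triangular lattices, we have not proved the ordering of the von Neumann EE, which still rests on the numerical evidence of Ref. [15]. It is also open whether the ordering survives at low filling factors, as exact-diagonalization studies suggest [9, 14].

## Appendix A. Proof of Eq. (20)

We identify the plane with $\mathbb C$ so that $\Lambda=L(\mathbb Z+\tau\mathbb Z)$ with $L^2\tau_2=2\pi$. We write $\mathbf k=Lz$ and $\mathbf u=Lv$, and subscripts 1 and 2 on $\tau$, $z$, and $v$ denote real and imaginary parts. Putting $\mathbf G=L(m+m'\tau)$ in Eq. (2) and applying Poisson summation to $m$ gives

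$$
T=\mathcal N\sum_{l,m'\in\mathbb Z}e^{-\pi\tau_2(l^2+m'^2)-2\pi i\tau_1lm'-2\pi(lv_2+m'z_2)-2\pi i(lz_1+m'v_1)},
$$

where $\mathcal N=\sqrt{\tau_2}\exp\{-[\pi(z_2^2+v_2^2)+2\pi iz_1v_2]/\tau_2\}$.

We substitute $l=r+s$ and $m'=s-r$, where $r$ and $s$ are both integers or both half-odd integers. The sum then factorizes:

$$
T=\mathcal N\sum_{j=2,3}\vartheta_j(v-z)\,\vartheta_j(v+z)^*.\tag{A1}
$$

Here $\vartheta_j$ are the Jacobi theta functions with modular parameter $2\tau$. Specifically, $\vartheta_3(z)=\sum_{r\in\mathbb Z}e^{2\pi i\tau r^2+2\pi irz}$, and $\vartheta_2$ is the same sum over $r\in\mathbb Z+\frac12$.

Any nonzero half period is equivalent to half a primitive vector, so we may choose the basis such that $\mathbf d=L/2$. We use $\vartheta_3(z+\frac12)=\vartheta_4(z)$ and $\vartheta_2(z+\frac12)=-\vartheta_1(z)$, together with the fact that $\vartheta_1$ is odd and $\vartheta_4$ is even. With $f=e^{-\pi z_2^2/\tau_2}$, Eq. (A1) gives

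$$
\begin{aligned}
h&=\sqrt{\tau_2}\,f\,\big(|\vartheta_4(z)|^2-|\vartheta_1(z)|^2\big),&
|\mu|&=\sqrt{\tau_2}\,f^2\,|\vartheta_4(0)\vartheta_4(2z)|,\\
\zeta(\mathbf d+\mathbf k)&=\sqrt{\tau_2}\,f\,\big(|\vartheta_4(z)|^2+|\vartheta_1(z)|^2\big),&
\zeta(\mathbf d)&=\sqrt{\tau_2}\,|\vartheta_4(0)|^2.
\end{aligned}
$$

Jacobi's duplication formula [24] states that $\vartheta_4(0)^3\vartheta_4(2z)=\vartheta_4(z)^4-\vartheta_1(z)^4$. The triangle inequality then yields

$$
\zeta(\mathbf d)|\mu|=\tau_2f^2\big|\vartheta_4(z)^4-\vartheta_1(z)^4\big|\ \ge\ \tau_2f^2\big||\vartheta_4(z)|^4-|\vartheta_1(z)|^4\big|=\zeta(\mathbf d+\mathbf k)|h|,
$$

which is Eq. (20). The zeros of $\mu$ are those of $\vartheta_4(2z)$, namely $z=\tau/2$ and $z=(1+\tau)/2$ modulo the lattice.

## Appendix B. Entanglement spectrum of interlaced triangular lattices

We choose the energy unit so that $\Delta=1$, and we set $\Pi={\rm diag}(1,1,-1,-1)$. Then $D^{\rm P}=\Pi D^{\rm AP}$. For either system, $J^2=1$ and ${\rm tr}J=0$, so that

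$$
{\rm tr}(\Pi J)=2(w_{\mathbf k}-w_{-\mathbf k}),\qquad {\rm tr}[(\Pi J)^2]=4(w_{\mathbf k}^2+w_{-\mathbf k}^2-1).\tag{B1}
$$

**Normal form.** In an orthonormal basis of $R$-invariant vectors, $\mathcal M$ and $\Sigma^{\rm AP}$ are real and symmetric. The matrix $\Pi$ anticommutes with $R$ and is therefore imaginary. Choose a real $W$ such that

$$
W^t\mathcal MW={\rm diag}(E_1,E_2,E_3,E_4),\qquad W^t\Sigma^{\rm AP}W=\eta:={\rm diag}(1,1,-1,-1).
$$

Then $W^{-1}D^{\rm AP}W={\rm diag}(\eta_iE_i)$. We also have $W^{-1}\Pi W=iY$, where $Y$ is real, $Y^2=-1$, and $Y_{ji}=-\eta_i\eta_jY_{ij}$.

Let $C$ be the upper-right $2\times2$ block of $Y$. The diagonal blocks of $Y^2=-1$ read $CC^t=(Y_{12}^2-1)\mathbb 1$ and $C^tC=(Y_{34}^2-1)\mathbb 1$. Thus $C$ is a multiple of an orthogonal matrix, and

$$
Y_{13}^2=Y_{24}^2=s_1,\qquad Y_{14}^2=Y_{23}^2=s_2,\qquad Y_{12}^2=Y_{34}^2=1+s,
$$

with $s_j\ge0$ and $s=s_1+s_2$. We define

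$$
2c_0=E_1E_2+E_3E_4,\qquad2c_1=E_1E_3+E_2E_4,\qquad2c_2=E_1E_4+E_2E_3.
$$

Each $c_j$ is at least 1 by Eq. (24). For $j=1,2$, we further set

$$
m=1+c_0\ge2,\qquad x_j=c_j-1\ge0,\qquad a_j=s_j(m+x_j),\qquad a=a_1+a_2.
$$

**Antiparallel fields.** Here $W^{-1}JW=\eta$. Hence ${\rm tr}(\Pi J)=0$ and ${\rm tr}[(\Pi J)^2]=\sum_{ij}Y_{ij}^2=4+8s$. Equation (B1) gives

$$
(w^{\rm AP}_{\pm\mathbf k})^2=1+s=1+\frac{a_1}{m+x_1}+\frac{a_2}{m+x_2}.\tag{B2}
$$

**Parallel fields.** From $2p^{\rm P}={\rm tr}[(D^{\rm P})^2]=\sum_{ij}Y_{ij}^2E_iE_j$, we obtain

$$
p^{\rm P}=2(c_0+a),\qquad (e_1+e_2)^2=2(m+a).\tag{B3}
$$

Since $a\ge2s$ and $m\ge2$, this implies $(w^{\rm AP})^2\le(e_1+e_2)^2/4$. This is the first relation in Eq. (26).

As in Sec. 3.4, $J=[D^{\rm P}+(D^{\rm P})^{-1}]/(e_1+e_2)$. Therefore,

$$
(e_1+e_2)\,\Pi J=D^{\rm AP}+\Pi(D^{\rm AP})^{-1}\Pi.
$$

Expanding products of the $c_j$ with $E_1E_2E_3E_4=1$ gives the identities

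$$
\begin{aligned}
\Big[\sum_i\eta_i(E_i+E_i^{-1})\Big]^2&=8mx_1x_2,\qquad \sum_i(E_i^2+E_i^{-2})=8c_0c_1c_2,\\
\sum_{ij}Y_{ij}^2E_i/E_j&=4(c_1c_2+a_1c_2+a_2c_1).
\end{aligned}
$$

Equation (B1) then becomes

$$
(w^{\rm P}_{\mathbf k}-w^{\rm P}_{-\mathbf k})^2=\frac{mx_1x_2}{m+a},\qquad
(w^{\rm P}_{\mathbf k})^2+(w^{\rm P}_{-\mathbf k})^2=1+\frac{mc_1c_2+a_1c_2+a_2c_1}{m+a}.
$$

Subtracting the first equation from the second, we find

$$
w^{\rm P}_{\mathbf k}w^{\rm P}_{-\mathbf k}=1+\frac{m(x_1+x_2)+a_1x_2+a_2x_1}{2(m+a)}.\tag{B4}
$$

**Comparison.** We have $p^{\rm AP}=2(c_1+c_2-c_0)$. By Eq. (B3), the inequality $p^{\rm AP}>p^{\rm P}$ implies $x_1+x_2>a$.

At fixed $m$, $x_1$, $x_2$, and $a$, the right-hand sides of Eqs. (B2) and (B4) are affine in $(a_1,a_2)$. It suffices to compare them at the endpoint $(a,0)$, the other endpoint being symmetric. We must therefore show that

$$
[m(x_1+x_2)+ax_2](m+x_1)>2a(m+a).
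$$

If $x_1\ge a$, the left-hand side is at least $m(x_1+x_2)(m+a)>ma(m+a)$. If $x_1<a$, then $x_2>a-x_1$, and the left-hand side exceeds $a(m+a-x_1)(m+x_1)\ge ma(m+a)$. Since $m\ge2$, the inequality holds in both cases. This proves the second relation in Eq. (26).

## Appendix C. Positivity of $I(\mathbf k)$ for interlaced triangular lattices

Let $\pm\mathbf g_1,\pm\mathbf g_2,\pm\mathbf g_3$ be the shortest vectors of $\Lambda$, chosen so that $\sum_j\mathbf g_j=\mathbf 0$ and $\mathbf g_j\wedge\mathbf d\equiv2\pi/3\pmod{2\pi}$. For $\mathbf Q\in\Lambda$, the ratio $N=Q^2/g_1^2$ takes the values $0,1,3,4,7,9,\dots$. We have $e^{-Q^2/4}=q^N$, with $q=e^{-\pi/\sqrt3}=0.16303\ldots$. The factor $\cos(\mathbf Q\wedge\mathbf d)$ equals $1$ if $N$ is divisible by 3, and $-\frac12$ otherwise.

Writing $|T|^2$ as a double sum and setting $\mathbf Q=\mathbf G-\mathbf G'$ gives

$$
|T(\mathbf k,\mathbf u)|^2=\sum_{\mathbf Q}q^N\cos(\mathbf Q\wedge\mathbf u)F(\mathbf k+\mathbf Q/2),
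$$

$$
F(\mathbf k):=\sum_{\mathbf G}e^{-|\mathbf k+\mathbf G|^2}=\frac12\sum_{\mathbf Q}q^N\cos(\mathbf Q\wedge\mathbf k).
$$

With $\delta=\zeta(\mathbf d+\mathbf k)-\zeta(\mathbf d-\mathbf k)$, Eq. (14) becomes

$$
\frac I2=-\sum_{\mathbf Q}q^N\cos(\mathbf Q\wedge\mathbf d)\,[1-\cos(\mathbf Q\wedge\mathbf k)]\,F(\mathbf k+\mathbf Q/2)-\frac{\delta^2}2.\tag{C1}
$$

**Bounds on $F$.** We have $F\le F(\mathbf 0)=1+6q^4+6q^{12}+\dots<1.005$. Three vectors related by $120^\circ$ rotations sum to zero, so their three cosines sum to at least $-\frac32$. Hence $F\ge\frac34-\frac12F(\mathbf 0)>0.247$.

**Bounds on the terms.** Define $Z=\sum_je^{i\mathbf g_j\wedge\mathbf k}$ and $y=3-{\rm Re}Z$. Then $y>0$ for $\mathbf k\notin\Lambda$. In each $60^\circ$ sector, we can write $N=n_1^2+n_1n_2+n_2^2$ with $n_1\ge1$ and $n_2\ge0$. Thus each shell contains at most $6\sqrt N$ vectors. Each of them is a sum of at most $2\sqrt{N/3}$ shortest vectors, which gives

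$$
1-\cos(\mathbf Q\wedge\mathbf k)\le\tfrac43Ny.
$$

The shells contribute to the sum in Eq. (C1) as follows.

- The shell $N=1$ contributes at least $0.247\,qy>0.0402\,y$.
- The other shells with $N$ not divisible by 3 contribute nonnegative amounts.
- The shell $N=3$ consists of the vectors $\pm(\mathbf g_i-\mathbf g_j)$. It contributes at least $-1.005\,q^3(9-|Z|^2)\ge-1.005\,q^3[6y-({\rm Im}Z)^2]$.
- The remaining shells contribute at least $-8.04\,y\sum_{N\ge9}N^{3/2}q^N>-10^{-4}y$.

For the last term of Eq. (C1), we use

$$
\delta=-2\sum_{\mathbf Q}q^{2N}\sin(\mathbf Q\wedge\mathbf d)\sin(\mathbf Q\wedge\mathbf k)=-2\sqrt3\,q^2\,{\rm Im}Z+\delta'.
$$

The shell $N=3$ drops out. Since $|\sin(\mathbf Q\wedge\mathbf k)|\le\sqrt{8Ny/3}$, the remainder obeys $|\delta'|\le20\sqrt y\sum_{N\ge4}Nq^{2N}<10^{-4}\sqrt y$. The inequality $(u+v)^2\le1.02u^2+51v^2$ then gives

$$
\delta^2/2\le6.12\,q^4({\rm Im}Z)^2+10^{-6}y.
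$$

Because $6.12\,q<1.005$, the terms proportional to $({\rm Im}Z)^2$ have a nonnegative sum. Using $6.03\,q^3<0.0262$, we conclude that

$$
\frac I2>(0.0402-0.0262-0.0002)\,y>0\qquad(\mathbf k\notin\Lambda).
$$
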